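\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Tight Approximations for Generalized Min Sum Set Cover\\ in Every $\ell_p$ Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{generalized min sum set cover} (GMSSC) problem we order the vertices of a hypergraph, and a hyperedge $e$ is covered at the position of its $k_e$-th vertex. We consider minimizing the $\ell_p$ norm of the cover times.

\medskip

For every $p\ge1$ we give a deterministic $(p+1)^{1+1/p}$ approximation. This is optimal unless P$=$NP, by a hardness result of Bansal, Batra, Farhadi and Tetali that holds already when all $k_e=1$. For arbitrary requirements the optimal ratio was known only at $p=1$, where Sheng, Xu and Zhang recently brought the $4.642$ of Bansal et al.\ down to $4$. Thus covering requirements do not change the approximability of any $\ell_p$ norm with $1\le p<\infty$.

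\medskip

We also show how to find one ordering that is a $4p$ approximation for all $p\ge 1$ simultaneously.
\end{abstract}

\section{Introduction}

An instance of \textbf{generalized min sum set cover (GMSSC)} is a hypergraph $(V,E)$ on $n$ vertices, with a requirement $k_e\in\{1,\dots,|e|\}$ and a weight $w_e>0$ for each edge $e$. For an ordering $\sigma$ of $V$, the cover time $\cov_\sigma(e)$ is the position in $\sigma$ of the $k_e$-th vertex of $e$. The classical objective is $\sum_e w_e\cov_\sigma(e)$. When all $k_e=1$ this is \emph{min sum set cover} (MSSC), for which the greedy algorithm is a $4$ approximation and any smaller constant is NP-hard~\cite{FLT04}.

Azar, Gamzu and Yin~\cite{AGY09} introduced GMSSC and gave a logarithmic approximation. The ratio was then reduced to $485$ by Bansal, Gupta and Krishnaswamy~\cite{BGK10}, to about $28$ by Skutella and Williamson~\cite{SW11}, and to $12.4$ by Im, Sviridenko and van der Zwaan~\cite{ISV14}. Bansal, Batra, Farhadi and Tetali~\cite{BBFT21} obtained $4.642$ by applying a kernel to the LP solution before rounding it, and Bhangale and Zhang~\cite{BZ26} sharpened their analysis to $4.509$. Very recently, Sheng, Xu and Zhang~\cite{SXZ26} reached the optimal ratio $4$.

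A small total cover time still allows some edges to wait very long. This motivates the \textbf{$\ell_p$ norm objective} $(\sum_e w_e\cov_\sigma(e)^p)^{1/p}$, which moves from the total to the maximum cover time as $p$ grows. We call this problem GMSSC$_p$. When all $k_e=1$ it is completely understood, and the answer is
\[\delta_p:=(p+1)^{1+1/p}.\]
Namely, Bansal et al.~\cite[Theorem 4]{BBFT21} show that greedy is a $\delta_p$ approximation, and that a $\delta_p-\epsilon$ approximation is NP-hard for every $p\ge1$ and $\epsilon>0$. To our knowledge, no algorithm matching this bound for general requirements was known for any $p>1$.

\subsection{Our results and techniques}

We match the hardness bound over the whole range of $p$.

\begin{theorem}\label{thm:main}
For every fixed $p\ge1$, there is a deterministic polynomial time $(p+1)^{1+1/p}$-approximation algorithm for GMSSC$_p$.\footnote{For the running time we assume that the digits of $p$ can be computed efficiently, e.g.\ that $p$ is rational.}
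\end{theorem}

The guarantee is with respect to the Knapsack Cover relaxation. For instance, the approximation threshold for the Euclidean norm of the cover times is exactly $3\sqrt3$.

The algorithm in Theorem~\ref{thm:main} depends on $p$, whereas the greedy algorithm for MSSC does not. We do not know whether one can efficiently find a single ordering with ratio $\delta_p$ for all $p$. The next result is optimal at $p=1$, and within a factor $4$ of $\delta_p$ everywhere.

\begin{theorem}\label{thm:all}
For GMSSC with unit weights, one can find in polynomial time an ordering that is a $4p$ approximation for GMSSC$_p$ for all $p\ge1$ simultaneously.
\end{theorem}

\noindent\textbf{Our approach.}
Our rounding builds on two earlier ones. In the kernel rounding of~\cite{BBFT21}, viewed on a logarithmic time scale, a vertex accumulates scheduling probability at a rate equal to the fraction of it that the LP has scheduled so far. Sheng et al.~\cite{SXZ26} added two ideas, both of which we adopt. They measure time by the weight that the LP has left uncovered. They also give each vertex a \emph{deadline}, computed from its past and its discounted future LP mass, at which it is scheduled with certainty. We run their clock at a speed that depends on $p$, and we replace their piecewise linear deadline rule by a slightly later, quadratic one.

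\medskip
\noindent\textbf{Analysis.}
For $p=1$ the cost of an ordering is a sum over the vertices, and the proof in~\cite{SXZ26} charges each vertex at most four times its share of the LP. For $p>1$, the cost of scheduling a vertex depends on how many others have been scheduled before it. Moreover, the uncovered weight now decays faster than the discount in the deadline rule, so the future LP mass of a vertex need not pay for its deadline.

We therefore compare the two costs globally, as in the classical proof of Hardy's inequality by integration by parts. We replace the expected number of scheduled vertices by a majorant that is forced to grow at a minimum exponential rate. This growth makes up the difference between the two decay rates. A vertex that has passed its deadline adds no further load, and the resulting saving covers both the deadline and the forced growth. Finally, the $p$-th moment of a position exceeds the $p$-th power of its mean. We show that this only changes a boundary term, which is absorbed by the gap between discrete and continuous time in the LP.

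\subsection{Other Related Works}

The $\ell_p$ version of MSSC was studied by Golovin, Gupta, Kumar and Tangwongsan~\cite{GGKT08}, who showed that greedy is a $p+\ln p+O(1)$ approximation for all $p$. The Knapsack Cover inequalities are due to Carr et al.~\cite{CFLP00}, and were first used for GMSSC in~\cite{BGK10}. Happach, Hellerstein and Lidbetter~\cite{HHL20} give a general greedy framework for min sum ordering problems.

\subsection{Organization}

Section~\ref{sec:framework} describes the LP and the rounding. Section~\ref{sec:main} proves the approximation guarantee from two lemmas about a single edge. These are proved in Sections~\ref{sec:wait} and~\ref{sec:cond}, and the latter also derandomizes the algorithm. Section~\ref{sec:bern} contains the inequalities for Bernoulli sums that they use. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, and one calculus estimate is left to Appendix~\ref{sec:app}.

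\section{The Basic Framework}\label{sec:framework}

We scale the weights so that $\sum_e w_e=1$, write $\ee$ for the base of the natural logarithm, and set
\[\beta=p+1,\qquad a=\frac{p}{p+1},\qquad \lambda=p\,2^{1/p}.\]
Note that $1/2\le a<1$, that $1/(1-a)=\beta$, and that $2\le\lambda\le2p$.

\medskip
\noindent\textbf{LP relaxation.}
Let $x_{v,t}$ be the fraction of $v$ in slot $t\in\{1,\dots,n\}$, and $y_{e,t}$ the fraction of $e$ covered by the end of slot $t$. We require that $(x_{v,t})$ is doubly stochastic, that $0=y_{e,0}\le\dots\le y_{e,n}=1$, and that
\begin{equation}\label{eq:lpkc}
\sum_{v\in e}\min\Big\{\sum_{t'\le t}x_{v,t'},\;y_{e,t}\Big\}\ge k_e\,y_{e,t}\qquad\forall\, e,t.
\end{equation}
These are the Knapsack Cover inequalities, in a form that gives a polynomial size LP once each minimum has its own variable. We minimize $\sum_ew_e\sum_t t^p(y_{e,t}-y_{e,t-1})$ and denote the optimum by $\LP$. Every ordering $\sigma$ gives a feasible solution of value $\sum_ew_e\cov_\sigma(e)^p$.

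\medskip
\noindent\textbf{The clock.}
Fix an optimum solution. Let $\hat x_v(t)$ and $\hat y_e(t)$, for real $t\in[0,n]$, be the linear interpolations of $\sum_{t'\le t}x_{v,t'}$ and $y_{e,t}$. By concavity they still satisfy \eqref{eq:lpkc}. The function $U(t)=\sum_ew_e(1-\hat y_e(t))$ is continuous and non-increasing, with $U(0)=1$ and $U(n)=0$. For $\theta\ge0$ define
\[T(\theta)=\max\{t:U(t)\ge \ee^{-a\theta}\},\qquad x_v(\theta)=\hat x_v(T(\theta)),\qquad y_e(\theta)=\hat y_e(T(\theta)),\]
and let all three vanish for $\theta<0$. From now on, ``time'' refers to $\theta$. We have $\sum_vx_v(\theta)=T(\theta)$ and
\begin{align}
\sum_{v\in e\setminus S}\min\{x_v(\theta),y_e(\theta)\}&\ge(k_e-|S|)\,y_e(\theta)&&\forall\, e,\ \theta,\ S\subseteq e,\label{eq:kc}\\
\sum_ew_e(1-y_e(\theta))&\le \ee^{-a\theta}&&\forall\,\theta,\label{eq:decay}\\
a\int_0^\infty T(\theta)^p\,\ee^{-a\theta}\,d\theta&\le\LP-a.\label{eq:lpcost}
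\end{align}
The first two are immediate. The left side of \eqref{eq:lpcost} equals $\int_0^nU(t)\,pt^{p-1}dt=\sum_ew_e\int_0^nt^p\,d\hat y_e(t)$. The bound follows since $t^p-\int_{t-1}^ts^p\,ds$ is non-decreasing for $t\ge1$ and equals $a$ at $t=1$.

We view $x_v$ and $y_e$ as the distribution functions of random variables $\Theta_v,\Theta_e\in[0,\infty]$, and define
\[z_v(\theta)=\int_{-\infty}^\theta x_v=\E(\theta-\Theta_v)_+,\qquad z_e(\theta)=\int_{-\infty}^\theta y_e=\E(\theta-\Theta_e)_+,\]
\begin{equation}\label{eq:b}
b_v(\theta)=\E\,\ee^{-(\Theta_v-\theta)_+/2}=\frac12\int_\theta^\infty \ee^{-(u-\theta)/2}x_v(u)\,du.
\end{equation}
All three are continuous and non-decreasing.

\medskip
\noindent\textbf{The algorithm.}
A vertex with $x_v\equiv0$ gets tentative time $\tau_v=\infty$ and goes last, and we ignore such vertices below. By \eqref{eq:kc}, each edge $e$ contains at least $k_e$ other vertices. For those, the \emph{deadline} $d_v$ is the first time at which
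\begin{equation}\label{eq:rule}
z_v(d_v)+b_v(d_v)\max\{b_v(d_v),\tfrac12\}=1.
\end{equation}
Note that $0\le d_v<\infty$, and that $z_v(d_v)<1$ because $b_v>0$.

\begin{algorithm}
\caption{Rounding for GMSSC$_p$}\label{alg}
\begin{algorithmic}[1]
\State Solve the LP, and compute $z_v$ and $d_v$ for all $v$.
\For{$v\in V$}
\State Draw $\alpha_v$ uniformly from $(0,1)$, independently of all other vertices.
\State $\tau_v\gets\min\{d_v,\ \text{the first time }\theta\text{ with }z_v(\theta)\ge\alpha_v\}$.
\EndFor
\State \Return the ordering $\sigma$ by increasing $\tau_v$, with ties broken arbitrarily.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Analysis.}
Let $F_v(\theta)=\Pr[\tau_v\le\theta]$. This distribution has density $x_v$ before $d_v$, and an atom of size $\Delta_v=1-z_v(d_v)$ at $d_v$. Let $\tau_e$ be the $k_e$-th smallest tentative time in $e$. The \emph{load}, the \emph{remaining weight} and its benchmark are
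\[L(\theta)=\sum_vF_v(\theta),\qquad R(\theta)=\sum_ew_e\Pr[\tau_e\ge\theta],\qquad R_0(\theta)=\beta\,\ee^{-a\theta}.\]
We use the following tail bound. It is the only result from earlier work on GMSSC that our proofs assume.

\begin{fact}[{\cite[Theorem 5]{BBFT21}}]\label{fact:tail}
Let $N$ be a sum of independent Bernoulli variables with mean $\gamma j$, where $j\ge1$ is an integer and $\gamma\ge1$. Then $\Pr[N<j]\le\ee^{-\gamma}(\ee/2)^{\exp(1-\gamma)}$.
\end{fact}

This bound is at most $\ee^{1-\gamma}/2$. It is also at most $\ee^{-\gamma}+\ee^{-2\gamma}$, since $(\ee/2)^s\le1+(\ee/2-1)s\le1+s/\ee$ for $s\in[0,1]$. Let $P(\gamma)=1$ for $\gamma<1$ and $P(\gamma)=\ee^{-\gamma}+\ee^{-2\gamma}$ for $\gamma\ge1$. Given $e$ and $\theta$, let $S=\{v\in e:d_v<\theta\}$. Each $v\in e\setminus S$ has $\tau_v<\theta$ with probability $z_v(\theta)$, and by \eqref{eq:kc} these probabilities sum to at least $(k_e-|S|)z_e(\theta)$. Hence
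\begin{equation}\label{eq:point}
\Pr[\tau_e\ge\theta]\le P(z_e(\theta)).
\end{equation}
We sum such bounds over the edges as follows.

\begin{claim}\label{cl:sum}
Let $h$ be convex and Lipschitz on $[0,\infty)$, and decrease to $0$. Then
\[\sum_ew_e\,h(z_e(\theta))\le\ee^{-a\theta}\int_0^\infty|h'(s)|\,\ee^{as}\,ds.\]
\end{claim}
\begin{proof}
By Jensen's inequality, $h(z_e(\theta))\le\E\,h((\theta-\Theta_e)_+)=\int_0^\infty|h'(s)|(1-y_e(\theta-s))\,ds$. Now apply \eqref{eq:decay}.
\end{proof}

\section{Generalized Min $\ell_p$ Set Cover}\label{sec:main}

In this section we show the following. Together with the derandomization in Section~\ref{sec:cond}, it gives Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rand}
Algorithm~\ref{alg} satisfies $\E\sum_ew_e\cov_\sigma(e)^p\le(p+1)^{p+1}\,\LP$.
\end{theorem}

The proof combines two lemmas.

\begin{lemma}\label{lem:load}
For every $c>0$, \ $\sum_ew_e\,\E\,(c+L(\tau_e))^p\le\beta^{p+1}\LP-p\,(\beta^p-pc^p)$.
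\end{lemma}

\begin{lemma}\label{lem:cond}
For every edge $e$, \ $\E\,\cov_\sigma(e)^p\le\E\,(1+p/2+L(\tau_e))^p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
It suffices to check that $c=1+p/2$ satisfies
\begin{equation}\label{eq:slack}
pc^p<\beta^p.
\end{equation}
We have $\beta/c=1+p/(p+2)$. For $p<2$, Bernoulli's inequality gives $(\beta/c)^p\ge1+p^2/(p+2)>p$. For $p\ge2$ we have $(\beta/c)^p\ge(3/2)^p\ge p\,\ee\ln(3/2)>p$.
\end{proof}

Lemma~\ref{lem:cond} is proved in Section~\ref{sec:cond}. The rest of this section proves Lemma~\ref{lem:load}.

\subsection{The Remaining Weight}

A vertex pays for an area under $R$ before its deadline, and for one value of $R$ at its deadline. As in~\cite{SXZ26}, we bound a combination of the two. For long intervals we use the next lemma, proved in Section~\ref{sec:wait}.

\begin{lemma}\label{lem:wait}
For every edge $e$ and all $u\le H$,
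\[\int_u^H\Pr[\tau_e\ge\theta]\,d\theta\le\ee^{-z_e(u)}+\int_u^H(1-y_e(\theta))\,d\theta.\]
\end{lemma}

For $t\ge0$ define
\[\varphi(t)=\max\big\{\sqrt{1+t^2/4}-t/2,\ \tfrac12\big\}.\]
This function is convex and non-increasing, with $\varphi(0)=1$ and $\varphi(t)=1/2$ for $t\ge3/2$. It is chosen so that $z+b\max\{b,\frac12\}=1$ implies $\varphi(z/b)=\max\{b,\frac12\}$. Indeed, $z/b=1/b-b\le 3/2$ if $b\ge1/2$, and $z/b\ge3/2$ otherwise.

\begin{lemma}\label{lem:R}
For all $H$ and all $t\ge0$,
\[\int_{H-t}^H(R-R_0)+\varphi(t)\big(R(H)+(p-1)R_0(H)\big)\le\lambda R_0(H).\]
\end{lemma}
\begin{proof}
\emph{Case 1: $t\le3/2$.} Write $\varphi=\varphi(t)$, so that $1\le t+\varphi\le2$, and let
\[J(\gamma)=\int_{\gamma-t}^\gamma P+\varphi P(\gamma).\]
Since $z_e(H-r)\ge z_e(H)-r$, the bound \eqref{eq:point} gives $\int_{H-t}^HR+\varphi R(H)\le\sum_ew_eJ(z_e(H))$. Let $m=5/2$, so that $P(m)=0.08882\ldots$. Then
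\[J(m)=P(m)(t+\varphi)+\ee^{-m}(\ee^t-1-t)+\tfrac12\ee^{-2m}(\ee^{2t}-1-2t)\le P(m)(t+\varphi)+0.0964\,t^2<0.4.\]
Here we used that the last two terms, divided by $t^2$, are largest at $t=3/2$.

Let $h$ be affine on $[0,m]$ with $h(1)=t+\varphi$ and $h(m)=J(m)$, and let $h(\gamma)=J(m)\ee^{m-\gamma}$ for $\gamma\ge m$. The affine piece has slope at most $-0.4$, so $h$ is convex. Clearly $J\le h$ on $[0,1]$ and on $[m,\infty)$. On $[1,m]$, the function $J$ is at most
\[J(\gamma)+(1-\varphi)(\ee^{-\gamma}-\ee^{-m})=\int_{\gamma-t}^\infty P+(\varphi-\tfrac12)\ee^{-2\gamma}-(1-\varphi)\ee^{-m}.\]
This is convex in $\gamma$ and equals $h(m)$ at $m$. At $1$ it is at most $t+0.51\varphi+0.37(1-\varphi)\le h(1)$. So $J\le h$ on $[1,m]$ too.

Put $B=\ee^{am}$ and $A=2(B-1)/(3p)<B$. Claim~\ref{cl:sum} gives
\[\int_{H-t}^HR+\varphi R(H)\le R_0(H)\big(A(t+\varphi)+(B-A)J(m)\big).\]
As $\int_{H-t}^HR_0=R_0(H)(\ee^{at}-1)/a$, this case follows from the next estimate, which is checked in Appendix~\ref{sec:app}.

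\begin{claim}\label{cl:calc}
Let $\Gamma=A+P(m)(B-A)$. For $p\ge1$ and $0\le t\le3/2$,
\[\Gamma\cdot(t+\varphi)+0.0964\,(B-A)\,t^2\le\frac{\ee^{at}-1}{a}+\lambda-(p-1)\varphi.\]
\end{claim}

\noindent\emph{Case 2: $t>3/2$.} Claim~\ref{cl:sum} with $h(s)=\ee^{-s}$ gives $\sum_ew_e\ee^{-z_e(u)}\le R_0(u)$. By Lemma~\ref{lem:wait} and \eqref{eq:decay},
\[\int_{H-t}^HR\le R_0(H-t)+\int_{H-t}^H\ee^{-a\theta}d\theta=R_0(H)+\int_{H-t}^HR_0.\]
Case 1 with $t=0$ gives $R(H)+(p-1)R_0(H)\le\lambda R_0(H)$. So the left side in the lemma is at most $(1+\lambda/2)R_0(H)\le\lambda R_0(H)$.
\end{proof}

\subsection{The Cost of a Vertex}

The price of a position grows with the load, so we need a bound that holds against every increasing weight. The use of Jensen's inequality below is from~\cite[Lemma 4.2]{SXZ26}.

\begin{lemma}\label{lem:vertex}
Let $W\ge0$ be non-decreasing. For every vertex $v$, with $H=d_v$,
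\[\int WR\,dF_v\le\int_0^HWR_0\,x_v\,d\theta+W(H)R_0(H)\big(\lambda\,b_v(H)-(p-1)\Delta_v\big).\]
\end{lemma}
\begin{proof}
Let $C=R(H)+(p-1)R_0(H)$. On $[H-t,H]$, the function $W$ is a non-negative combination of indicators of intervals ending at $H$, with total coefficient $W(H)$. Since $\varphi$ is non-increasing, Lemma~\ref{lem:R} gives
\begin{equation}\label{eq:weighted}
\int_{H-t}^HW\,(R-R_0)\le W(H)\big(\lambda R_0(H)-\varphi(t)\,C\big).
\end{equation}
Now take $t=(H-\Theta_v)_+$ and $\kappa=\ee^{-(\Theta_v-H)_+/2}$. Then $\kappa=1$ whenever $t>0$, so $\E\kappa=b_v(H)$ and $\E[\kappa t]=z_v(H)$. By Jensen's inequality and \eqref{eq:rule},
\begin{equation}\label{eq:atom}
\E[\kappa\,\varphi(t)]\ge b_v(H)\,\varphi\big(z_v(H)/b_v(H)\big)=\Delta_v.
\end{equation}
Multiplying \eqref{eq:weighted} by $\kappa$ and taking expectations, we get
\[\int_0^HW(R-R_0)\,x_v\,d\theta\le W(H)\big(\lambda\,b_v(H)R_0(H)-\Delta_vC\big).\]
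Adding the contribution $W(H)R(H)\Delta_v$ of the atom proves the lemma.
\end{proof}

\subsection{Summing over the Vertices}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Split $T=T_1+T_2$, where $T_1(\theta)$ is the sum of $x_v(\theta)$ over the vertices with $d_v>\theta$. The load $L$ grows at rate $T_1$, and jumps by $\Delta_v$ at each $d_v$.

\medskip
\noindent\textbf{A growing majorant.}
Let $M$ be the right-continuous function that equals $c$ for $\theta<0$, has the same jumps as $L$, and between jumps satisfies
\[M'=\max\{T_1,\ M/(2\beta)\}\qquad(\theta>0).\]
Then $c+L\le M\le(c+n)\ee^{\theta/(2\beta)}$ on $[0,\infty)$. So all the integrals below, which are over $[0,\infty)$, converge. Put
\[\ell=M/\beta,\qquad\omega=M^{p-1}\ee^{-a\theta}.\]
Since $M\ee^{-\theta/(2\beta)}$ is non-decreasing and $(p-1)/(2\beta)=a-1/2$, the function $\omega\,\ee^{\theta/2}$ is non-decreasing. By \eqref{eq:b},
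\begin{equation}\label{eq:future}
\sum_v\omega(d_v)\,b_v(d_v)\le\frac12\sum_v\int_{d_v}^\infty\omega\,x_v=\frac12\int\omega\,T_2.
\end{equation}

Let $Z=\sum_ew_e\E(c+L(\tau_e))^p=c^p+\int R\;d(c+L)^p$. By convexity, $d(c+L)^p\le pM^{p-1}dL$, including at the jumps. Lemma~\ref{lem:vertex} with $W=M^{p-1}$, together with \eqref{eq:future}, yields
\begin{equation}\label{eq:Z}
Z\le c^p+p\beta\Big(\int\omega\,\big(T_1+\tfrac\lambda2T_2\big)-(p-1)\sum_v\omega(d_v)\Delta_v\Big).
\end{equation}
On the other hand, integration by parts gives
\[p\int\omega\ell=a\int M^p\ee^{-a\theta}=c^p+\int\ee^{-a\theta}\,dM^p\le c^p+p\int\omega\max\{T_1,\ell/2\}+p\sum_v\omega(d_v)\Delta_v.\]
We use this to eliminate the last sum in \eqref{eq:Z}. As $1+\beta(p-1)=p^2$,
\begin{equation}\label{eq:Z2}
Z\le p^2c^p+p\beta^p\int\ee^{-a\theta}\,\ell^{p-1}\Big(T_1+\tfrac\lambda2T_2+(p-1)\big(\max\{T_1,\ell/2\}-\ell\big)\Big).
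\end{equation}

\noindent\textbf{A pointwise bound.}
We claim that $\ell^{p-1}$ times the large bracket is at most $T^p$. We use Young's inequality, $pr^{p-1}T-(p-1)r^p\le T^p$ for $r>0$, together with $1\le\lambda/2\le p$.

If $T_1\ge\ell/2$, the bracket is at most $pT-(p-1)\ell$, and we take $r=\ell$. Otherwise it is at most $p\,2^{1/p-1}T-(p-1)\ell/2$, and we take $r=2^{-1/p}\ell$.

So \eqref{eq:Z2} and \eqref{eq:lpcost} give $Z\le p^2c^p+\beta^{p+1}(\LP-a)$, which is the claimed bound.
\end{proof}

\section{The Waiting Time of an Edge}\label{sec:wait}

We now prove Lemma~\ref{lem:wait}. A bound of this kind is also the key step in~\cite{SXZ26}, and we follow their plan. It uses the expected number of missing vertices as a potential, corrected for the LP mass still to come, and a drift bound to cross deadlines. Our deadlines are later than theirs, and we give a complete proof.

All that we need at a deadline is the following dichotomy, proved in Section~\ref{sec:bern}.

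\begin{lemma}\label{lem:cross}
Let $j\ge1$ be an integer, let $Y\ge0$, and let $b\in(0,1]$ and $z$ satisfy $z+b\max\{b,\frac12\}=1$. Let $N$ be a sum of independent Bernoulli variables with $\Pr[N=0]>0$ and mean $\mu\ge jz$. Put
\[\Psi=\Pr[N<j],\qquad\pi=\Pr[N=j],\qquad D=\E(j-N)_+,\qquad X=D+(j+1)\Psi Y.\]
Then at least one of the following holds:
\begin{align}
\frac{bX}{j+1-b}&\le(1-z)\big(\Psi+\pi+(j+1)\pi Y\big),\label{eq:A}\\
\min\Big\{\frac Dj+\Psi Y,\ \frac X{j+1-b}\Big\}&\le1-\frac{\mu+z}{j+1}+Y.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wait}]
Write $k=k_e$, $y=y_e$ and $\gamma=z_e$. For $v\in e$ let $\tilde x_v=\min\{x_v,y\}$ and $\tilde z_v(\theta)=\int_{-\infty}^\theta\tilde x_v$. We analyze the rounding that uses $\tilde z_v$ in place of $z_v$ but keeps the deadlines $d_v$. This can only delay $e$. Let $\Psi(\theta)$ be the probability that it leaves $e$ uncovered at time $\theta$.

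After the $k$-th deadline in $e$ we have $\Psi=0$, so we may assume that $H$ is no later than this deadline. Define
\[f(\theta)=\int_\theta^H\Psi,\qquad Y(\theta)=\int_\theta^H(1-y),\]
with $f=0$ after $H$. We must show that $f(u)-Y(u)\le\ee^{-\gamma(u)}$. Since $\Psi-(1-y)\le y\Psi$, every $\theta\in[u,H]$ satisfies
\begin{equation}\label{eq:split}
f(u)-Y(u)\le\int_u^\theta y\Psi+f(\theta)-Y(\theta).
\end{equation}
The integral is at most $\gamma(\theta)-\gamma(u)$, and $1-\gamma(u)\le\ee^{-\gamma(u)}$. So we are done if some $\theta\in[u,H]$ satisfies
\begin{equation}\label{eq:stop}
f(\theta)\le1-\gamma(\theta)+Y(\theta).
\end{equation}

\noindent\textbf{The invariant.}
We process the deadlines in $e$ one at a time, in any order when they coincide. A \emph{state} consists of a time $\theta$ and the set $S$ of vertices whose deadline has been processed, where $j:=k-|S|\ge1$. In a state, let $N$ be the sum of independent Bernoulli variables with means $\tilde z_v(\theta)<1$, for $v\in e\setminus S$. By \eqref{eq:kc}, $\mu:=\E N\ge j\gamma$. Put $\Psi=\Pr[N<j]$, which agrees with the definition above between deadlines, and
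\[D=\E(j-N)_+,\qquad G=\int_\theta^H\Big(\sum_{v\in e\setminus S}\tilde x_v+j(1-y)\Big)\Psi.\]
In this integral $S$ and $j$ are held fixed. Thus $G\ge jf$, by \eqref{eq:kc}. We move backwards from time $H$, where $G=Y=0$, and maintain
\begin{equation}\label{eq:inv}
G\le D+j\Psi Y.
\end{equation}
Wherever this holds,
\begin{equation}\label{eq:f}
f\le D/j+\Psi Y\le(1+Y)\Psi.
\end{equation}
We stop when we reach time $u$, when $Y$ reaches $1$, or when we have established \eqref{eq:stop}.

Let $N_{-v}$ denote $N$ without the term of $v$. Between deadlines,
\[-D'=\sum_{v\in e\setminus S}\tilde x_v\Pr[N_{-v}<j]\ge\sum_{v\in e\setminus S}\tilde x_v\Psi,\qquad-(\Psi Y)'\ge(1-y)\Psi.\]
So \eqref{eq:inv} is preserved there.

\medskip
\noindent\textbf{Crossing a deadline.}
Let $\theta=d_v$, and let $j,N,\mu,\Psi,D,G$ refer to the state just after $v$ is processed. Put $z=\tilde z_v(\theta)$ and $\pi=\Pr[N=j]$. The state just before has requirement $j+1$, and
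\[D^-=D+(1-z)(\Psi+\pi),\qquad\Psi^-=\Psi+(1-z)\pi,\qquad G^-=G+\int_\theta^H(\tilde x_v+1-y)\Psi.\]
We have $z\le\gamma$ and $\mu+z\ge(j+1)\gamma$, and hence $\mu\ge jz$. Define $b$ by $z+b\max\{b,\frac12\}=1$. As $z\le z_v(\theta)$, the rule \eqref{eq:rule} gives $b\ge b_v(\theta)$.

At later times $Y\le1$, so \eqref{eq:f} gives $f\le2\Psi=-2f'$ almost everywhere. Therefore $f(\theta+r)\le\ee^{-r/2}f(\theta)$ for $r\ge0$, and
\[\int_\theta^H\tilde x_v\Psi\le\int_\theta^Hx_v\Psi=\E\,f(\max\{\Theta_v,\theta\})\le b\,f(\theta).\]
Also $\int_\theta^H(1-y)\Psi\le\Psi Y$. With $X=D+(j+1)\Psi Y$, we get $(j+1)f\le G^-\le X+bf$. It follows that
\[f\le\frac X{j+1-b},\qquad G^-\le X+\frac{bX}{j+1-b}.\]
Now apply Lemma~\ref{lem:cross}. If \eqref{eq:A} holds, then $G^-\le D^-+(j+1)\Psi^-Y$, which is the invariant before the deadline. If \eqref{eq:B} holds, then our two upper bounds on $f$ give \eqref{eq:stop}.

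\medskip
\noindent\textbf{Finishing.}
If we reach time $u$, then \eqref{eq:f} and Lemma~\ref{lem:bern}(i) below give $f(u)\le\ee^{-\gamma(u)}+Y(u)$, as required. It remains to consider stopping at a time $\theta$ with $Y(\theta)=1$. Write $\gamma=\gamma(\theta)$.

Suppose that $\gamma\le1$. Lemma~\ref{lem:bern}(iii) implies $\E(N-j)_+\le\mu(1-\Psi)$. Hence $D=j-\mu+\E(N-j)_+\le j-\mu\Psi$. By \eqref{eq:f}, $f\le1+(1-\gamma)\Psi\le2-\gamma$, which is \eqref{eq:stop}.

Suppose that $\gamma>1$. By Fact~\ref{fact:tail}, $\Psi\le\ee^{1-z_e}/2$ in every state with $z_e\ge1$. So $f(\theta)\le\ee^{1-\gamma}$, and \eqref{eq:split} gives
\[f(u)-Y(u)\le(1-\gamma(u))_++\tfrac12(1-\ee^{1-\gamma})+\ee^{1-\gamma}-1\le(1-\gamma(u))_+\le\ee^{-\gamma(u)}.\qedhere\]
\end{proof}

\section{Conditioning and Derandomization}\label{sec:cond}

We now pass from the load to actual positions. The vertices outside $e$ are independent of $\tau_e$, but those inside $e$ are not, and they need a separate argument.

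\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Let $k=k_e$ and $L_e=\sum_{v\in e}F_v$. Let $N$ be the number of vertices $v\notin e$ with $\tau_v\le\tau_e$. Then $\cov_\sigma(e)\le k+N$.

We first show that $\E\,L_e(\tau_e)\ge k-1$, by the argument of~\cite[Lemma 3.1]{SXZ26}. This is trivial if $k=1$. Otherwise, for $v\in e$ let $\rho_v$ be the $(k-1)$-st smallest tentative time in $e\setminus\{v\}$. Then $\rho_v\le\tau_e$, and $\rho_v$ is independent of $\tau_v$. Each of the first $k-1$ vertices of $e$ in $\sigma$ has $\tau_v\le\rho_v$. Hence $k-1\le\sum_{v\in e}\E\,F_v(\rho_v)\le\E\,L_e(\tau_e)$.

By convexity,
\[(1+L_e(\tau_e)+N)^p\ge(k+N)^p+p\,(k+N)^{p-1}\big(L_e(\tau_e)-k+1\big).\]
Both $\E[(k+N)^{p-1}\mid\tau_e]$ and $L_e(\tau_e)-k+1$ are non-decreasing functions of $\tau_e$ with non-negative mean. By Chebyshev's association inequality, the last term has non-negative expectation. Thus $\E\,\cov_\sigma(e)^p\le\E(1+L_e(\tau_e)+N)^p$.

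Given $\tau_e$, the variable $N$ is a sum of independent Bernoulli variables with mean $L(\tau_e)-L_e(\tau_e)$. Lemma~\ref{lem:bern}(iv) and Minkowski's inequality, applied conditionally on $\tau_e$, complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\epsilon>0$, depending only on $p$, so that \eqref{eq:slack} still holds for $c=1+p/2+\epsilon$. Cut $[0,\infty)$ into $O(n/\epsilon)$ intervals, closed on the left, such that every deadline starts an interval and $L$ varies by at most $\epsilon$ within each. Order the vertices by the interval containing $\tau_v$, and arbitrarily within an interval.

The cover time of $e$ is now at most $k_e+N_e$, where $N_e$ counts the vertices outside $e$ whose interval is no later than that of $\tau_e$. Compared with $N$ above, the conditional mean grows by at most $\epsilon$. So the same proof and Lemma~\ref{lem:load} give
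\begin{equation}\label{eq:est}
\E\sum_ew_e(k_e+N_e)^p\le\beta^{p+1}\LP-p\,(\beta^p-pc^p).
\end{equation}
For any independent distributions of the vertices over the intervals, the left side can be computed in polynomial time. Indeed, the law of the interval of $\tau_e$ and the conditional law of $N_e$ are both given by sums of independent Bernoulli variables. The method of conditional expectations therefore fixes the intervals one vertex at a time, without increasing the left side.

The last term of \eqref{eq:est} is a positive constant, and it absorbs all rounding errors. The functions $x_v$ are piecewise affine in $\ee^{-a\theta}$, so $z_v$ and $b_v$ have closed forms, and both are $1$-Lipschitz. By bisection we find rational $d_v\ge0$ for which the left side of \eqref{eq:rule} lies in $[1-\eta,1]$. Section~\ref{sec:wait} only uses that it is at most $1$, and \eqref{eq:atom} holds with the lower bound $\Delta_v-\eta$. Since $\omega\le(c+n)^{p-1}$, this adds $O_p(\eta n^p)$ to \eqref{eq:Z}. Likewise, polynomially many bits suffice for the coefficients $t^p$ and for the probabilities of the intervals. The final ordering has $\sum_ew_e\cov_\sigma(e)^p\le\beta^{p+1}\LP$, and we take $p$-th roots.
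\end{proof}

\section{Inequalities for Sums of Bernoulli R.V.s}\label{sec:bern}

We collect some elementary facts and then prove Lemma~\ref{lem:cross}. Part (iv) below is a known moment bound, see Ahle~\cite{Ahle22}.

\begin{lemma}\label{lem:bern}
Let $N$ be a sum of independent Bernoulli variables with mean $\mu$, and let $j\ge1$ be an integer.
\begin{enumerate}
\item[(i)] $\E(j-N)_+\le j\,\ee^{-\mu/j}$.
\item[(ii)] $\E[N;N\le j]\ge\mu\Pr[N<j]$. If $\Pr[N=0]>0$, the means $m_i=\E[N\mid N\le i]$ satisfy $m_j\ge j\mu/(\mu+j-m_{j-1})$.
\item[(iii)] Let $\xi=\E[N-j\mid N\ge j]$, with $\xi=0$ if $\Pr[N\ge j]=0$. Then $\xi+j\xi/(1+\xi)\le\mu$.
\item[(iv)] $\E N^p\le(\mu+p/2)^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $(1-N/j)_+\le(1-1/j)^N$, and the expectation of the right side is at most $\ee^{-\mu/j}$.

(ii) If the summands have means $z_v$, then $\E[N;N\le j]=\sum_vz_v\Pr[N_{-v}<j]\ge\mu\Pr[N<j]$. With $r=\Pr[N<j\mid N\le j]$, this says that $m_j\ge\mu r$. Also $j-m_j=r(j-m_{j-1})$. Eliminating $r$ gives the second statement.

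(iii) Let $q_i=\Pr[N\ge i]$, assume that $q_j>0$, and put $r=q_{j+1}/q_j$. By (ii), $q_j(\xi+jr)=\E[N;N>j]\le\mu q_j$. The distribution of $N$ is log-concave, and hence so is the sequence $(q_i)$. Thus $q_{j+i}\le r^iq_j$ and $\xi\le\sum_{i\ge1}r^i$, which means that $r\ge\xi/(1+\xi)$.

(iv) Assume that $\mu>0$, and let $r=\mu+p/2$. We have $N^p\le r^p\ee^{p(N/r-1)}$, and $\E\,\ee^{pN/r}\le\exp(\mu(\ee^{p/r}-1))$. The last expression is at most $\ee^p$, since $\ee^s-1\le s/(1-s/2)$ for $0\le s<2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Put
\[\phi=\max\{b,\tfrac12\},\qquad\eta=\phi(1-b),\qquad s=\mu-jz\ge0,\qquad Y_0=\eta+\frac s{j+1}.\]
Then $1-z=\phi b$, and
\begin{equation}\label{eq:facts}
\phi\,(3-2b)\ge1,\qquad\eta\ge z/3,\qquad b^2\le1-z\le b.
\end{equation}
The first inequality is clear for $b\le1/2$, and reads $(2b-1)(1-b)\ge0$ otherwise. The second is a rearrangement of the first. We show that \eqref{eq:A} holds if $Y\le Y_0$, and that \eqref{eq:B} holds if $Y\ge Y_0$.

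\medskip
\noindent\emph{Case 1: $Y\le Y_0$.}
We must show that
\begin{equation}\label{eq:A2}
D+(j+1)\Psi Y\le\phi\,(j+1-b)\big(\Psi+\pi+(j+1)\pi Y\big).
\end{equation}
Both sides are affine in $Y$, so it suffices to consider $Y=Y_0$ and $Y=0$.

Let $Y=Y_0$. By Lemma~\ref{lem:bern}(ii), $D=j(\Psi+\pi)-\E[N;N\le j]\le(j-\mu)\Psi+j\pi$. Moreover $j-\mu+(j+1)Y_0=\phi(j+1-b)$. So the terms in $\Psi$ cancel, and it remains to compare the coefficients of $\pi$. Since $\frac1j+\frac{j+1}2\ge2$ for every integer $j\ge1$,
\[\phi\,\Big(1+\frac{1-b}j\Big)\big(1+(j+1)Y_0\big)\ge\phi\,\Big(1+(1-b)\Big(\frac1j+\frac{j+1}2\Big)\Big)\ge\phi\,(3-2b)\ge1,\]
as needed.

Let $Y=0$. If $j=1$, then $D=\Psi$ and $\pi\ge\mu\Psi\ge(1-b)\Psi$. So \eqref{eq:A2} follows from $\phi(2-b)^2\ge\phi(3-2b)\ge1$.

If $j\ge2$, we use $D=(j-m_j)(\Psi+\pi)$ and show that $m_j/j\ge1-\phi$. For $z\le3/4$ we have $b\ge1/2$ and $1-\phi=z/(1+b)\le2z/3$. For $z\ge3/4$ we have $1-\phi=1/2$. If $z\le1/2$, Lemma~\ref{lem:bern}(ii) gives $m_j/j\ge z/(1+z)\ge2z/3$. If $z\ge1/2$, then both $\mu$ and $j-1$ are at least $j/2$, so $m_{j-1}\ge(j-1)\mu/(\mu+j-1)\ge j/4$. Hence $m_j/j\ge z/(z+3/4)\ge\min\{2z/3,1/2\}$.

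\medskip
\noindent\emph{Case 2: $Y\ge Y_0$.}
Let $q=1-\Psi$ and $\nu=j(1-z)$, and let $\xi$ be as in Lemma~\ref{lem:bern}(iii). Then $D=\nu-s+q\xi$. Substituting this, \eqref{eq:B} becomes
\begin{equation}\label{eq:B2}
q\xi\le\max\Big\{jqY+\frac s{j+1},\ \ (j+1)qY-b\,(Y-Y_0)\Big\}.
\end{equation}
Let $\zeta=(\xi-s)_+$, so that $\xi\le\zeta+s$. Lemma~\ref{lem:bern}(iii) implies
\begin{equation}\label{eq:zeta}
\zeta+\frac{j\zeta}{1+\zeta}\le jz,\qquad\text{that is,}\qquad(\nu+\zeta)(1+\zeta)\le j.
\end{equation}

Suppose first that $(j+1)q\ge b$. The left side of the first form of \eqref{eq:zeta} is increasing in $\zeta$. At $\zeta=(j+1)z/3$ it is at least $\frac{4(j+1)^2}{3(j+4)}z\ge jz$, using $z\le1$ and $(j-2)^2\ge0$. So $\zeta\le(j+1)z/3\le(j+1)\eta$, and $\xi\le(j+1)Y_0$. The second term of the maximum is at least $(j+1)qY_0$, and \eqref{eq:B2} follows.

Now suppose that $(j+1)q<b$, and let $r=jq/(b-q)\in[0,1)$. Average the two terms of the maximum with weights $1-r$ and $r$. The result does not depend on $Y$, and equals
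\[(j+r)\,qY_0+\frac{(1-r)s}{j+1}\ge q\big((j+r)\eta+s\big)=q\Big(\frac{(1-b)\nu}{b-q}+s\Big).\]
So it suffices to show that $\zeta(b-q)\le(1-b)\nu$, or equivalently
\begin{equation}\label{eq:last}
\zeta\Psi\le(1-b)(\nu+\zeta).
\end{equation}
By \eqref{eq:facts} we have $j\le\nu/b^2$. Thus \eqref{eq:zeta} forces $\nu+\zeta\le\nu/b$ or $1+\zeta\le1/b$. In the first case $\zeta\le(1-b)(\nu+\zeta)$, which implies \eqref{eq:last}. In the second case $\zeta/(1+\zeta)\le1-b$. Also $\Psi\le D\le\nu+q\zeta$ gives $\Psi(1+\zeta)\le\nu+\zeta$. The product of these two inequalities is \eqref{eq:last}.
\end{proof}

\section{One Ordering for All $\ell_p$ Norms}\label{sec:all}

We make every suffix of the ordering a $4$ approximation for the total cover time. The passage from there to higher moments is the argument behind the Garsia--Neveu lemma~\cite{DM82}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
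Start from any ordering $\sigma$. For an integer $s\in[0,n)$, form the residual instance after the first $s$ vertices: delete these vertices and the edges they cover, and reduce the other requirements accordingly. Run the algorithm of Theorem~\ref{thm:main} with $p=1$ on it. If its output has smaller total cover time than the current suffix, replace the suffix. Repeat until no $s$ gives an improvement. The total cover time of $\sigma$ is an integer at most $n|E|$, and it drops with each replacement, so this takes polynomial time.

Let $C_e$ be the final cover times, and $C^*_e$ those of any other ordering. The restriction of that ordering to a residual instance covers each residual edge by position $C_e^*$. Hence
\[\sum_e(C_e-s)_+\le4\sum_{e:\,C_e>s}C_e^*.\]
This extends to all real $s\ge0$, by comparing with $\lfloor s\rfloor$. Taking $s=0$ settles $p=1$. For $p>1$, integrating against $p(p-1)s^{p-2}\,ds$ gives $\sum_eC_e^p\le4p\sum_eC_e^*C_e^{p-1}$. H\"older's inequality then yields $\|C\|_p\le4p\,\|C^*\|_p$.
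\end{proof}

\appendix

\section{Proof of Claim~\ref{cl:calc}}\label{sec:app}

Recall that $m=5/2$, $B=\ee^{am}$, $A=2(B-1)/(3p)$ and $\Gamma=A+P(m)(B-A)$. Put $u=p-1$ and $\Gamma^*=\lambda-u$. We must show that
\begin{equation}\label{eq:goal}
\Gamma\cdot(t+\varphi-1)+0.0964\,(B-A)t^2-\frac{\ee^{at}-1}a-u(1-\varphi)\le\Gamma^*-\Gamma.
\end{equation}

\noindent\emph{The right side.}
We view $\Gamma$ and $\Gamma^*$ as functions of $a\in[1/2,1)$. Then
\[\Gamma=P(m)+g(a)\int_0^m\ee^{as}\,ds,\qquad\Gamma^*=1+\int_0^{\ln2}\ee^{s(1/a-1)}\,ds,\]
where $g(a)=\frac23(1-P(m))(1-a)+P(m)\,a$. The function $g$ is affine, with $0<g<0.35$ and $g'<-0.5$. So $\Gamma''=\int_0^ms\,\ee^{as}(sg+2g')\,ds<0$, and $\Gamma$ is concave. Clearly $\Gamma^*$ is convex. Their values and derivatives at two points, rounded to four decimals, are as follows.
\[
\begin{array}{c|cccc}
a&\Gamma&d\Gamma/da&\Gamma^*&d\Gamma^*/da\\\hline
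3/5&1.8080&-0.3423&1.8811&-0.9133\\
2/3&1.7746&-0.6737&1.8284&-0.6832
\end{array}
\]
The tangent to $\Gamma$ at $3/5$ shows that $\Gamma\le1.85$. The convex function $\Gamma^*-\Gamma$ lies above its tangents at $2/3$ and at $3/5$. Since $a$ is concave in $p$, we also have $a-3/5\le0.16u-0.08$. Together these give
\begin{equation}\label{eq:rhs}
\Gamma^*-\Gamma\ge\max\{0,\ 0.118-0.092u\}.
\end{equation}

\noindent\emph{The left side.}
Using $\ee^{-x}\le1/(\ee x)$, we get $B=\ee^m\ee^{-m/\beta}\le\ee^{m-1}\beta/m\le1.793\,(p+1)$. As $B-A=(1-\frac2{3p})B+\frac2{3p}$,
\[0.0964\,(B-A)-\frac a2\le0.173p+0.058-\Big(\frac{0.05}p+\frac a2\Big)\le0.173u-0.069.\]
The last step uses that the bracket is increasing for $p\ge1$.

For $0\le t\le3/2$ we have $0\le t+\varphi-1\le t/2+t^2/8$. Convexity of $\varphi$ gives $1-\varphi\ge t/3$. Also $(\ee^{at}-1)/a\ge t+at^2/2+t^3/24$. With $\Gamma\le1.85$, the left side of \eqref{eq:goal} is therefore at most
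\[t\,\Big(-0.075-\frac u3+(0.163+0.173u)\,t-\frac{t^2}{24}\Big).\]
The bracket is increasing on $[0,3/2]$, and at $t=3/2$ it is at most $0.076-0.073u$. So the left side of \eqref{eq:goal} is at most $\max\{0,\ 0.114-0.109u\}$. Comparing with \eqref{eq:rhs} proves the claim.\qed

\end{document}
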